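\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Cl}{Cl}
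\newcommand{\step}[1]{\medskip\noindent\textbf{$\diamond$ \textsl{Step #1.}}}

\begin{document}

\title[The norm of the Bergman projection]{The $L^p$ norm of the Bergman projection: a disproof of Liu's conjecture and of its weighted and Cauchy--Szeg\H{o} counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2015, Liu proved that the Bergman projection
$$
Pf(z):=\int_{\D}\frac{f(w)}{(1-z\overline w)^2}\,dA(w)
$$
has norm at least $\Gamma(2/p)\Gamma(2/p')$ on $L^p(\D)$, and he conjectured that equality holds for all $1<p<\infty$. We show that the conjecture is false. For every $p\ne2$ in a neighborhood of $2$,
$$
\|P\|_p-\Gamma(2/p)\Gamma(2/p')\simeq(p-2)^2 .
$$
We also disprove its two companion conjectures. The formula proposed by Liu, Per\"al\"a, and Zhou for the weighted projections $P_\alpha$ fails for every $p\neq2$ once $\alpha$ is close to $-1$. In fact, $\|P_\alpha\|_p$ does not even converge to the norm $\csc(\pi/p)$ of the Riesz projection as $\alpha\to-1$. The formula proposed by Liu for the Cauchy--Szeg\H{o} projection in $\C^n$, which for $n=1$ is the Hollenbeck--Verbitsky theorem, fails in every dimension $n\ge2$. In all three problems, the power functions that were expected to be extremal are beaten by functions with large oscillations on a much finer scale.
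\end{abstract}

\subjclass[2020]{Primary 30H20; Secondary 32A25, 47A30, 47G10}
\keywords{Bergman projection, Forelli--Rudin operators, Cauchy--Szeg\H{o} projection, sharp constants, Liu's conjecture}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec01}

This paper gives a negative answer to a conjecture of Liu \cite{Liu2015} on the exact $L^p$ norm of the Bergman projection. Let $dA=dx\,dy/\pi$ and, for $\alpha>-1$, let $dA_\alpha:=(1+\alpha)(1-|z|^2)^\alpha dA$ on the unit disc $\D$. The \emph{weighted Bergman projection} and its positive counterpart are
$$
P_\alpha f(z):=\int_\D\frac{f(w)}{(1-z\overline w)^{2+\alpha}}\,dA_\alpha(w),
\qquad
P^+_\alpha f(z):=\int_\D\frac{f(w)}{|1-z\overline w|^{2+\alpha}}\,dA_\alpha(w).
$$
They are the basic examples of the operators of Forelli and Rudin \cite{FR1974}. We write $\|P_\alpha\|_p$ and $\|P_\alpha^+\|_p$ for their norms on $L^p(dA_\alpha)$, and we drop the subscript when $\alpha=0$.

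Our starting point is the work of Hu, Wang, Zhang, and Zhou \cite{HWZZ2026}, who ask how the cancellation in the kernel of a Forelli--Rudin operator can be detected. By a theorem of Zhao and Zhou \cite{ZZ2022}, it has no effect on the range of strong-type estimates, and \cite{HWZZ2026} locates it at certain weak-type and restricted weak-type endpoints. Inside the strong-type range, it affects only the value of the norm. For the positive operator this value is known \cite{LPZ2018}; for instance, $\|P^+\|_p=\pi\csc(\pi/p)$. Measuring the cancellation is therefore the same as the classical problem of computing $\|P\|_p$.

Let us recall what is known about this problem. For $c>0$, put
\begin{equation}\label{eq:constant}
\calC_p(c):=\frac{\Gamma(c/p)\,\Gamma(c/p')}{\Gamma(c/2)^2},\qquad \frac1p+\frac1{p'}=1 .
\end{equation}
\begin{enumerate}
\item Hollenbeck and Verbitsky \cite{HV2000} proved that the Riesz projection on the circle has norm $\csc(\pi/p)=\calC_p(1)$.
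\item Zhu \cite{Zhu2006} showed that $\|P_\alpha\|_p$ is comparable to $\csc(\pi/p)$. Dostani\'c \cite{Dostanic2008} gave explicit bounds and asked whether $\|P\|_p=\csc(\pi/p)$.
\item Liu \cite{Liu2015} answered this in the negative by proving that $\|P\|_p\ge\calC_p(2)$.
\item Liu, Per\"al\"a, and Zhou \cite{LPZ2018} proved that $\|P_\alpha\|_p\ge\calC_p(2+\alpha)$. For the Cauchy--Szeg\H{o} projection in complex dimension $n$, Liu obtained the lower bound $\calC_p(n)$; see \cite{Liu2018}.
\end{enumerate}
To our knowledge, these lower bounds have not been improved. They were conjectured to be sharp.

\begin{conj}\label{conj}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] {\rm(Liu \cite{Liu2015})} $\|P\|_p=\Gamma(2/p)\Gamma(2/p')$.
\item[(ii)] {\rm(Liu--Per\"al\"a--Zhou \cite{LPZ2018})} $\|P_\alpha\|_p=\calC_p(2+\alpha)$ for all $\alpha>-1$.
\item[(iii)] {\rm(Liu \cite{Liu2018})} The Cauchy--Szeg\H{o} projection of the Siegel upper half-space in $\C^n$ has $L^p$ norm $\calC_p(n)$.
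\end{enumerate}
\end{conj}

There were good reasons to believe this. The constants \eqref{eq:constant} come from power functions with a singularity at one boundary point. Power functions do give the norm of the Riesz projection, and also that of the Beurling--Ahlfors transform, by the recent proof of Iwaniec's conjecture \cite{AAB2026}. Moreover, (iii) is true for $n=1$, and (ii) formally becomes the Hollenbeck--Verbitsky theorem as $\alpha\to-1$.

We prove that all three statements are false. The main result concerns (i).

\begin{thm}\label{thm:main}
There are constants $\eps_0,c_1,c_2>0$ such that
$$
\Gamma(2/p)\Gamma(2/p')+c_1(p-2)^2\le\|P\|_p\le\Gamma(2/p)\Gamma(2/p')+c_2(p-2)^2
$$
whenever $|p-2|<\eps_0$.
\end{thm}

In the weighted scale, the failure occurs for every exponent other than $2$.

\begin{thm}\label{thm:weighted}
For every $1<p<\infty$ with $p\ne2$,
$$
\liminf_{\alpha\to-1}\|P_\alpha\|_p>\csc(\pi/p).
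$$
In particular, $\|P_\alpha\|_p>\calC_p(2+\alpha)$ for all $\alpha$ sufficiently close to $-1$.
\end{thm}

Finally, let $\calS_n$ be the Cauchy--Szeg\H{o} projection of either the unit ball or the Siegel upper half-space in $\C^n$.

\begin{thm}\label{thm:szego}
For every $n\ge2$ there is $\eps_n>0$ such that $\|\calS_n\|_p>\calC_p(n)$ whenever $0<|p-2|<\eps_n$. In addition, $\|\calS_2\|_4>\calC_4(2)=\pi/2$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The lower bound in Theorem~\ref{thm:main} comes down to the positivity of a single explicit number,
\begin{equation}\label{eq:number}
\calE_*:=\frac{35\sqrt3}{324}\,\pi^3-\frac{\pi^2}3+\sum_{n\ge1}\frac{1-\cos(n\pi/3)}{n^3}-\pi\sum_{n\ge1}\frac{\sin(n\pi/3)}{n^2}\approx0.124 .
\end{equation}
Six terms of each series are enough to check the sign. No computer assistance is needed anywhere in the paper.
\item We do not determine the true value of $\|P\|_p$, and we do not compute $\eps_0$. Our results do not decide Conjecture~\ref{conj}, (i), for $p$ far from $2$, nor its analogue for the Bergman projection of the ball in $\C^n$ with $n\ge2$.
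\end{enumerate}
\end{rem}

\subsection{Highlights of the proofs}

The three constructions share one idea. We keep a nearly extremal function on large scales and insert an oscillation whose amplitude is not small, but whose wavelength is. This is modeled on the Weierstrass necessary condition in the calculus of variations, and on its boundary version due to Ball and Marsden \cite{BM1984}. The way in which the oscillation is inserted differs in the three cases.

\begin{enumerate}
\item[(a)] For Theorem~\ref{thm:main}, we pass to a half-plane, where Liu's constant comes from the function $z^{-2/p}$. We replace this function by
$$
z^{-2/p}\,a\bigl(e^{-N\pi/2}z^{-iN}\bigr),
$$
which is homogeneous only under a discrete group of dilations. For large $N$, the holomorphic \emph{profile} $a$ is felt only in a thin sector along the boundary. To second order in $p-2$, its effect is measured by a functional $\calE(a)$. We show that suitable profiles approaching $(1-e^{-i\pi/3}w)/(1-w)$ have $\calE(a)\to\calE_*$.

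\item[(b)] For Theorem~\ref{thm:weighted}, we use that $dA_\alpha$ spreads its mass over many boundary scales as $\alpha\to-1$. A lacunary substitution, in the spirit of Bourgain \cite{Bourgain1983}, produces a two-step analytic martingale whose second step is skipped with small probability. This gives a degree of freedom that is absent for the Riesz projection.

\item[(c)] For Theorem~\ref{thm:szego}, the oscillation is supplied by high powers of an inner function of the ball.
\end{enumerate}

Section~\ref{Sec02} sets up notation. Section~\ref{Sec03} reduces the lower bound in Theorem~\ref{thm:main} to finding a profile with $\calE(a)>0$, Section~\ref{Sec04} constructs one, and Section~\ref{Sec05} completes the proof. Theorems~\ref{thm:weighted} and~\ref{thm:szego} are proved in Sections~\ref{Sec06} and~\ref{Sec07}, which can be read independently. We write $X\lesssim Y$ if $X\le KY$ for a constant $K$ independent of the parameters being varied, and $X\simeq Y$ if also $Y\lesssim X$.

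\section{Notations}\label{Sec02}

\subsection{Exponents and constants}
We set
$$
\delta:=1-\frac2p,\qquad \Theta:=\frac{\pi^2}{3},
$$
so that $p=2/(1-\delta)$ and $p'=2/(1+\delta)$. Taylor's formula for $\log\Gamma$ at $c/2$ gives
\begin{equation}\label{eq:Cexpansion}
\calC_p(c)=1+\frac{\Theta_c}{2}\,\delta^2+O(\delta^4),\qquad
\Theta_c:=\frac{c^2}{2}\sum_{j\ge0}\frac1{(j+c/2)^2}.
\end{equation}
Note that $\Theta_2=\Theta$. All projections in this paper are self-adjoint, so their norms on $L^p$ and $L^{p'}$ agree. Integrals over the unit circle $\T$ are taken with respect to normalized arc length.

\subsection{The punctured disc and the annuli}
On $\D^*:=\D\setminus\{0\}$ we use the measure
$$
dm(w):=\frac{dA(w)}{|w|^2}=\frac{dt\,d\varphi}{2\pi},\qquad w=e^{-t/2+i\varphi}.
$$
The monomials $w^n$, $n\geq1$, are orthogonal in $L^2(\D^*,m)$, with $\|w^n\|^2=1/n$. For $N>0$, let
$$
\A_N:=\{e^{-N\pi}<|w|<1\},\qquad \theta(w):=\frac\pi2+\frac{\log|w|}{N}=\frac12\Bigl(\pi-\frac tN\Bigr).
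$$
On $\A_N$ we have $0<t<2\pi N$ and $|\theta|<\pi/2$.

For $\Omega=\D^*$ or $\Omega=\A_N$, put
$$
\calV(\Omega):=\{w\,\partial_wU:\ U\in C_c^\infty(\Omega)\}.
$$
By Weyl's lemma, the orthogonal complement of $\calV(\Omega)$ in $L^2(\Omega,m)$ consists of the holomorphic functions in that space. We denote the orthogonal projection onto the closure of $\calV(\Omega)$ by $H$ if $\Omega=\D^*$, and by $H_N$ if $\Omega=\A_N$. Thus
\begin{equation}\label{eq:variational}
\|H_Ng\|^2=\sup_{V\in\calV(\A_N)}\bigl(2\Re\langle g,V\rangle-\|V\|^2\bigr),
\end{equation}
and likewise for $H$. In Sections~\ref{Sec03} and~\ref{Sec04}, unlabeled norms and inner products are those of $L^2(\Omega,m)$.

\subsection{Three trigonometric series}
For $0<\vartheta<2\pi$, let
$$
B(\vartheta):=\sum_{n\ge1}\frac{1-\cos n\vartheta}{n^2}=\frac{\pi\vartheta}2-\frac{\vartheta^2}4,\qquad
\Cl(\vartheta):=\sum_{n\ge1}\frac{\sin n\vartheta}{n^2},\qquad
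Z(\vartheta):=\sum_{n\ge1}\frac{1-\cos n\vartheta}{n^3}.
$$
Then $Z'=\Cl$ and
\begin{equation}\label{eq:Clprime}
\Cl'(\vartheta)=\sum_{n\ge1}\frac{\cos n\vartheta}n=-\log\Bigl(2\sin\frac\vartheta2\Bigr).
\end{equation}

\section{Preliminaries}\label{Sec03}

The following functional governs the unweighted problem.

\begin{defn}
A \emph{profile} is a function $a=e^L$, where $L$ is holomorphic in a neighborhood of $\overline\D$ and $L(0)=0$. Its \emph{excess} is
\begin{equation}\label{eq:excess}
\calE(a):=\|H(a\overline L)\|^2+2\pi\Im\langle a-1,L\rangle-\Theta\,\|a-1\|^2,
\end{equation}
computed in $L^2(\D^*,m)$.
\end{defn}

\begin{prop}\label{prop:reduction}
If some profile has positive excess, then
$$
\liminf_{p\to2^+}\frac{\|P\|_p-1}{\delta^2}>\frac\Theta2 .
$$
\end{prop}

We prove this through three reductions.

\subsection{Reduction I: From the disc to an annulus}

\begin{lem}\label{lem:annulus}
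Let $2<p<\infty$ and $N>0$. For every profile $a$ and every $V\in\calV(\A_N)$,
\begin{equation}\label{eq:annulus}
\int_{\A_N}|a|^p\,dm\le\|P\|_p^p\int_{\A_N}\bigl|a-e^{-2i\delta\theta}V\bigr|^p\,dm .
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi:=\{\Re z>0\}$. We first claim that
\begin{equation}\label{eq:halfplane}
\|G\|_{L^p(\Pi)}\le\|P\|_p\,\|G-\partial_zv\|_{L^p(\Pi)}
\end{equation}
for all holomorphic $G\in L^p(\Pi)$ and all $v\in C_c^\infty(\Pi)$. The discs $D_R:=\{|z-R|<R\}$ increase to $\Pi$, and their Bergman projections all have norm $\|P\|_p$. Suppose that $D_R$ contains the support of $v$. The Bergman kernel is antiholomorphic in the variable of integration, so an integration by parts shows that the projection of $D_R$ maps $G-\partial_zv$ to $G$. Letting $R\to\infty$ proves \eqref{eq:halfplane}.

Write $z=e^{s+i\theta}\in\Pi$, and put
$$
w(z):=\exp\Bigl(-\frac{N\pi}2-iN\log z\Bigr)=e^{-N(\pi/2-\theta)}e^{-iNs}.
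$$
This map covers $\A_N$, and $\theta(w(z))=\arg z$, so the two meanings of $\theta$ agree. On one period in $s$, the measure $ds\,d\theta$ corresponds to a constant multiple of $m$. Let $V=w\partial_wU$, and set
$$
F(z):=z^{-2/p}a(w(z)),\qquad u(z):=\frac iN\,\overline z^{\,\delta}\,U(w(z)).
$$
Since $zw'(z)=-iNw(z)$, we have $\partial_zu=z^{-1}\overline z^{\,\delta}V(w)$, and hence
$$
F-\partial_zu=z^{-2/p}\bigl(a(w)-e^{-2i\delta\theta}V(w)\bigr).
$$

It remains to truncate. For $0<\eta<1$, let $\chi(z):=\exp(-\eta\log^2z)$. Then $|\chi|=e^{-\eta s^2+\eta\theta^2}$ and $|z\chi'|\le2\eta(|s|+2)|\chi|$. The function $\chi u$ vanishes for $|\theta|$ near $\pi/2$ and has Gaussian decay in $s$. By cutting it off at large $|s|$ and passing to the limit, we may use $v=\chi u$ in \eqref{eq:halfplane}. With $G=\chi F$, this gives
$$
\|\chi F\|_{L^p(\Pi)}\le\|P\|_p\Bigl(\|\chi(F-\partial_zu)\|_{L^p(\Pi)}+\|\chi'u\|_{L^p(\Pi)}\Bigr).
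$$
Now $|z|^{-2}dA=ds\,d\theta/\pi$ and $|u/z|\lesssim|z|^{-2/p}$, so $\|\chi'u\|_{L^p(\Pi)}^p\lesssim\eta^{(p-1)/2}$. For a continuous periodic function $g$, the average $\sqrt{p\eta/\pi}\int_\R e^{-p\eta s^2}g(s)\,ds$ tends to the mean of $g$ as $\eta\to0$. Multiplying the last inequality by $\eta^{1/(2p)}$ and letting $\eta\to0$, we obtain \eqref{eq:annulus}.
\end{proof}

\begin{rem}
Take $a\equiv1$, and let $V$ approximate the radial function $e^{2i\delta\theta}-\frac{\sin\pi\delta}{\pi\delta}$, which has mean zero. Then \eqref{eq:annulus} returns Liu's bound $\|P\|_p\ge\pi\delta/\sin\pi\delta=\calC_p(2)$.
\end{rem}

\subsection{Reduction II: Expansion at $p=2$}

\begin{lem}\label{lem:second}
For every profile $a=e^L$ and every $N>0$,
$$
\liminf_{p\to2^+}\frac{\|P\|_p-1}{\delta^2}\ge\frac{\bigl\|H_N\bigl(a(\overline L+2i\theta)\bigr)\bigr\|^2}{2\,\|a\|^2_{L^2(\A_N,m)}} .
$$
\end{lem}

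\begin{proof}
Fix $V\in\calV(\A_N)$. We apply Lemma~\ref{lem:annulus} to $\delta V$. Since $|a|$ is bounded above and away from zero, Taylor's formula gives, uniformly on $\A_N$,
\begin{align*}
\bigl|a-\delta e^{-2i\delta\theta}V\bigr|^p&=|a|^p-p\delta\Re\bigl(|a|^{p-2}e^{2i\delta\theta}a\overline V\bigr)+\delta^2|V|^2+O(\delta^3),\\
|a|^{p-2}e^{2i\delta\theta}&=1+\delta\,(L+\overline L+2i\theta)+O(\delta^2).
\end{align*}
The holomorphic functions $a$ and $aL$ are orthogonal to $V$. Therefore,
$$
\int_{\A_N}\bigl|a-\delta e^{-2i\delta\theta}V\bigr|^pdm=\int_{\A_N}|a|^p\,dm-\delta^2J(V)+O(\delta^3),
$$
where $J(V):=2\Re\langle a(\overline L+2i\theta),V\rangle-\|V\|^2$. By \eqref{eq:annulus},
$$
\|P\|_p\ge1+\frac{J(V)}{2\,\|a\|^2_{L^2(\A_N,m)}}\,\delta^2+O(\delta^3).
$$
Let $\delta\to0$, and then take the supremum over $V$ using \eqref{eq:variational}.
\end{proof}

\subsection{Reduction III: The boundary layer}

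\begin{lem}\label{lem:layer}
For every profile $a=e^L$,
$$
\liminf_{N\to\infty}\Bigl(\bigl\|H_N\bigl(a(\overline L+2i\theta)\bigr)\bigr\|^2-\Theta\,\|a\|^2_{L^2(\A_N,m)}\Bigr)\ge\calE(a).
$$
\end{lem}

\begin{proof}
Write
$$
a(\overline L+2i\theta)=2i\theta+g_N,\qquad g_N:=a\overline L+2i\theta\,(a-1).
$$
The function $\theta$ is radial with mean zero, and the circular means of a holomorphic function on $\A_N$ are constant. Hence $H_N\theta=\theta$, and
\begin{equation}\label{eq:split}
\bigl\|H_N\bigl(a(\overline L+2i\theta)\bigr)\bigr\|^2=\int_{\A_N}4\theta^2\,dm+2\Im\int_{\A_N}2\theta\,g_N\,dm+\|H_Ng_N\|^2 .
\end{equation}
The first term equals $\int_0^{2\pi N}(\pi-t/N)^2dt=2\pi N\Theta$.

Both $L$ and $a-1$ have circular means zero, and $2\theta\to\pi$ boundedly and pointwise. Thus the second term equals
$$
2\Im\int_{\A_N}2\theta\,(a-1)\overline L\,dm\longrightarrow2\pi\Im\langle a-1,L\rangle .
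$$

For the third term, extend $g_N$ by zero. By dominated convergence, $g_N\to a\overline L+i\pi(a-1)$ in $L^2(\D^*,m)$. Each $V\in\calV(\D^*)$ belongs to $\calV(\A_N)$ for large $N$, and $H(a-1)=0$. So \eqref{eq:variational} gives $\liminf\|H_Ng_N\|^2\ge\|H(a\overline L)\|^2$.

Finally, $\|a\|^2_{L^2(\A_N,m)}\le2\pi N+\|a-1\|^2$, because $a-1$ has circular means zero. Together with \eqref{eq:split}, this proves the lemma.
\end{proof}

Proposition~\ref{prop:reduction} follows by taking $N$ large in Lemma~\ref{lem:layer} and then applying Lemma~\ref{lem:second}.

\section{Analysis of the unweighted case: A profile with positive excess}\label{Sec04}

Small perturbations of $a\equiv1$ are of no use, since $\calE(e^{\eps L})=(1-\Theta)\|L\|^2\eps^2+O(\eps^3)$. We work instead near a function with a zero and a pole on the unit circle. Let
$$
\zeta:=e^{-i\pi/3},\qquad A:=1-\zeta=e^{i\pi/3},\qquad k(w):=\frac{1-\zeta w}{1-w}=1+A\sum_{n\ge1}w^n,
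$$
and
$$
\Lambda(w):=\log k(w)=\sum_{n\ge1}\ell_nw^n,\qquad \ell_n:=\frac{1-\zeta^n}n .
$$
For $1/2\le\sigma<1$, put $e_\sigma:=k^\sigma-1$. The functions $e_\sigma$, $\Lambda$, and $e_\sigma\Lambda$ belong to $L^2(\D^*,m)$, so \eqref{eq:excess} still defines $\calE(k^\sigma)$.

\begin{thm}\label{thm:profile}
With $\calE_*$ as in \eqref{eq:number}, we have
$$
\lim_{\sigma\to1^-}\calE(k^\sigma)=\calE_*>0 .
$$
Consequently, there is a profile with positive excess.
\end{thm}

Since $H\overline\Lambda=\overline\Lambda$ and $k^\sigma\overline\Lambda=\overline\Lambda+e_\sigma\overline\Lambda$, we can write
\begin{equation}\label{eq:four}
\calE(k^\sigma)=\sigma^2\|\Lambda\|^2+2\pi\sigma\Im\int_\D e_\sigma\overline\Lambda\,dm+2\sigma^2\Re\int_\D e_\sigma|\Lambda|^2dm+\Bigl(\sigma^2\|H(e_\sigma\overline\Lambda)\|^2-\Theta\|e_\sigma\|^2\Bigr).
\end{equation}
Denote the four terms by $\calI_1,\dots,\calI_4$, in this order.

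\subsection{Proof of Theorem~\ref{thm:profile}: The terms $\calI_1$, $\calI_2$, and $\calI_3$}

We have $|e_\sigma(w)|\lesssim|w|/|1-w|$ uniformly in $\sigma$, while $\Lambda(0)=0$ and $\Lambda$ has only logarithmic singularities. By dominated convergence, the limits of $\calI_1,\calI_2,\calI_3$ are their values at $\sigma=1$. We compute these by integrating power series over $\{|w|<r\}$ and letting $r\to1$. This gives
\begin{align}
\lim\calI_1&=\sum_{n\ge1}\frac{|\ell_n|^2}n=2Z\Bigl(\frac\pi3\Bigr),\label{eq:I1}\\
\lim\calI_2&=2\pi\Im\Bigl(A\sum_{n\ge1}\frac{\overline{\ell_n}}n\Bigr)=\pi\sqrt3\,B\Bigl(\frac\pi3\Bigr)-\pi\Cl\Bigl(\frac\pi3\Bigr)=\frac{5\sqrt3}{36}\pi^3-\pi\Cl\Bigl(\frac\pi3\Bigr),\label{eq:I2}
\end{align}
and $\lim\calI_3=2\Re\bigl(A\,Y(\pi/3)\bigr)$, where
$$
Y(\vartheta):=\sum_{1\le l<n}\frac{(1-e^{-il\vartheta})(1-e^{in\vartheta})}{l\,n^2}.
$$

\begin{lem}\label{lem:Y}
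For $0<\vartheta<2\pi$,
$$
\Re Y=2B\log\Bigl(2\sin\frac\vartheta2\Bigr)+(\pi-\vartheta)\Cl-Z,\qquad
\Im Y=\frac{\pi^2\vartheta}6-\frac{\pi\vartheta^2}4+\frac{\vartheta^3}{12}.
$$
\end{lem}

\begin{proof}
The series converges uniformly, so $Y$ is continuous and $Y(0)=0$. Let $Y_M$ be the partial sum over $n\le M$, and put $\omega:=e^{-i\vartheta}$. We differentiate the two factors in turn. In the first resulting sum we use $\sum_{l<n}\omega^l=(\omega-\omega^n)/(1-\omega)$, and in the second we collect equal powers of $\overline\omega$. We obtain
$$
Y_M'=\frac i{1-\omega}\sum_{n\le M}\frac{\omega(1-\overline\omega^{\,n})+(1-\omega^n)}{n^2}
-i\sum_{j\le M}\overline\omega^{\,j}\Bigl(\frac1j\sum_{l<j}\frac1l-\sum_{l\le M-j}\frac1{l(l+j)}\Bigr).
$$
The first term converges locally uniformly on $(0,2\pi)$ to
$$
\frac{i}{1-\omega}\bigl(\omega(B-i\Cl)+(B+i\Cl)\bigr)=B\cot\frac\vartheta2-\Cl .
$$
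In the second term, the coefficient in parentheses is $O(j^{-1}\log(2j))$ uniformly in $M$. It tends to $-1/j^2$, because $\sum_{l\ge1}\frac1{l(l+j)}=\frac1j\sum_{l\le j}\frac1l$. So this term converges in $L^2(0,2\pi)$ to
$$
i\sum_{j\geq1}\frac{\overline\omega^{\,j}}{j^2}=i\Bigl(\frac{\pi^2}6-B\Bigr)-\Cl .
$$
Hence $Y'=B\cot(\vartheta/2)-2\Cl+i(\pi^2/6-B)$ on $(0,2\pi)$. By \eqref{eq:Clprime} and $2B'=\pi-\vartheta$, the stated formulas have the same derivative. They also tend to $0$ as $\vartheta\to0$.
\end{proof}

Since $2\sin(\pi/6)=1$ and $\Im Y(\pi/3)=5\pi^3/162$, the lemma yields
\begin{equation}\label{eq:I3}
\lim\calI_3=\Re Y\Bigl(\frac\pi3\Bigr)-\sqrt3\,\Im Y\Bigl(\frac\pi3\Bigr)=\frac{2\pi}3\Cl\Bigl(\frac\pi3\Bigr)-Z\Bigl(\frac\pi3\Bigr)-\frac{5\sqrt3}{162}\pi^3 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:profile}: The term $\calI_4$}

Both parts of $\calI_4$ diverge as $\sigma\to1$, but the divergences cancel.

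\begin{lem}\label{lem:I4}
We have $\displaystyle\lim_{\sigma\to1^-}\calI_4=-\Theta-\frac{2\pi}3\Cl\Bigl(\frac\pi3\Bigr)$.
\end{lem}

\begin{proof}
We divide the argument into three steps.

\step{1} We pass to a strip. The function $k$ maps $\D$ onto the half-plane $\{-\pi/6<\arg k<5\pi/6\}$. So $\lambda=x+iy:=\Lambda-i\pi/3$ maps $\D$ conformally onto $\Sigma:=\{|y|<\pi/2\}$. From $w=(k-1)/(k-\zeta)$ we get
$$
\frac{dw}w=\frac{A\,k}{(k-1)(k-\zeta)}\,d\lambda .
$$
As $|A|=1$, the change of variables followed by multiplication by $k/((k-1)(k-\zeta))$ is a unitary map from $L^2(\D^*,m)$ onto $L^2(\Sigma):=L^2(\Sigma,dA)$. The holomorphic functions in $L^2(\D^*,m)$ extend holomorphically to $\D$ and vanish at $0$, so they are mapped onto the Bergman space $A^2(\Sigma)$. The image of $e_\sigma$ is
$$
\Phi_\sigma:=\frac{k^\sigma-1}{k-1}\,\Phi_1,\qquad\text{where}\qquad\Phi_1:=\frac k{k-\zeta}=\frac1{1+e^{i\pi/3-\lambda}} .
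$$
These functions are holomorphic for $|y|<2\pi/3$. Uniformly for $|y|\le3\pi/5$ and $1/2\le\sigma\le1$,
$$
\Phi_\sigma=O(e^{x})\quad(x\le0),\qquad\Phi_\sigma=k^{\sigma-1}+O(e^{-x})\quad(x\ge0).
$$
By Cauchy's estimates, these relations can be differentiated in $\Sigma$. Since $|k|=e^x$, the squared norms of $k^{\sigma-1}$ and of its derivative over $\Sigma\cap\{x>0\}$ are $\frac1{2(1-\sigma)}$ and $\frac{1-\sigma}2$. It follows that, as $\sigma\to1^-$,
\begin{equation}\label{eq:Phi}
(1-\sigma^2)\|\Phi_\sigma\|^2_{L^2(\Sigma)}\to1,\qquad\|\Phi_\sigma'-\Phi_1'\|_{L^2(\Sigma)}\to0 .
\end{equation}

\step{2} We diagonalize by the Fourier transform in $x$. By the Paley--Wiener theorem, a function $\Phi\in L^2(\Sigma)$ belongs to $A^2(\Sigma)$ exactly when its transform has the form $\widehat\Phi(\xi)e^{-\xi y}$, where $\widehat\Phi(\xi)=\int_\R\Phi(x)e^{-ix\xi}dx$. In that case
$$
\|\Phi\|^2_{L^2(\Sigma)}=\frac1{2\pi^2}\int_\R|\widehat\Phi(\xi)|^2\,W(\xi)\,d\xi,\qquad W(\xi):=\int_{-\pi/2}^{\pi/2}e^{-2\xi y}dy=\frac{\sinh\pi\xi}\xi .
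$$
The function $\overline\Lambda+2iy=\lambda-i\pi/3$ is holomorphic, and $\lambda\Phi_\sigma\in A^2(\Sigma)$ for $\sigma<1$. Thus $\|H(e_\sigma\overline\Lambda)\|$ is the distance from $2y\Phi_\sigma$ to $A^2(\Sigma)$. For each fixed $\xi$,
$$
\min_{c\in\C}\int_{-\pi/2}^{\pi/2}|2y-c|^2e^{-2\xi y}dy=v(\xi)W(\xi),\qquad v(\xi):=(\log W)''(\xi)=\frac1{\xi^2}-\frac{\pi^2}{\sinh^2\pi\xi}.
$$
Therefore,
$$
\|H(e_\sigma\overline\Lambda)\|^2-\Theta\|e_\sigma\|^2=\frac1{2\pi^2}\int_\R\frac{v(\xi)-\Theta}{\xi^2}\,\bigl|\widehat{\Phi_\sigma'}(\xi)\bigr|^2\,W(\xi)\,d\xi .
$$
The function $v$ is smooth, bounded, and even, with $v(0)=\Theta$. Hence $(v-\Theta)/\xi^2$ is bounded, and \eqref{eq:Phi} allows us to pass to the limit $\sigma=1$. The derivative of $1/(1+e^{-x})$ has Fourier transform $\pi\xi/\sinh\pi\xi$, so $\widehat{\Phi_1'}(\xi)=e^{\pi\xi/3}\pi\xi/\sinh\pi\xi$. Writing
$$
\calI_4=\sigma^2\bigl(\|H(e_\sigma\overline\Lambda)\|^2-\Theta\|e_\sigma\|^2\bigr)-\Theta(1-\sigma^2)\|e_\sigma\|^2
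$$
and using \eqref{eq:Phi} again, we arrive at
\begin{equation}\label{eq:I4integral}
\lim\calI_4=-\Theta+\frac12\int_\R\frac{v(\xi)-\Theta}{\sinh\pi\xi}\,g(\xi)\,d\xi,\qquad g(\xi):=\frac{\cosh\beta\xi}\xi,\quad\beta:=\frac{2\pi}3 .
\end{equation}

\step{3} We evaluate the integral by residues. The integrand is regular at $0$. On the line $\Im\xi=M+1/2$, with $M$ a positive integer, it is $O(e^{-\pi|\Re\xi|/3}/M)$. Near $\xi=in$, with $n\geq1$ and $h:=\xi-in$, we have
$$
v(\xi)-\Theta=\frac1{\xi^2}-\frac1{h^2}+O(h^2),\qquad\frac1{\sinh\pi\xi}=\frac{(-1)^n}{\pi h}\Bigl(1-\frac{\pi^2h^2}6+O(h^4)\Bigr).
$$
Also $g''=\beta^2g-2\beta\xi^{-2}\sinh\beta\xi+2\xi^{-2}g$. The residue of the integrand at $in$ is therefore
\begin{align*}
\frac{(-1)^n}\pi\Bigl(\frac g{\xi^2}-\frac{g''}2+\frac{\pi^2}6g\Bigr)\Big|_{\xi=in}
&=\frac{(-1)^n}{\pi i}\Bigl[\Bigl(\frac{\pi^2}6-\frac{\beta^2}2\Bigr)\frac{\cos n\beta}n+\beta\,\frac{\sin n\beta}{n^2}\Bigr]\\
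&=-\frac1{\pi i}\Bigl[\frac{\pi^2}{18}\,\frac{\cos(n\pi/3)}n+\frac{2\pi}3\,\frac{\sin(n\pi/3)}{n^2}\Bigr].
\end{align*}
By \eqref{eq:Clprime}, $\sum_n\cos(n\pi/3)/n=0$. So the last term of \eqref{eq:I4integral}, which is $\pi i$ times the sum of the residues, equals $-\frac{2\pi}3\Cl(\pi/3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:profile}: The sign}

Adding \eqref{eq:I1}, \eqref{eq:I2}, \eqref{eq:I3}, and Lemma~\ref{lem:I4}, we get
$$
\lim_{\sigma\to1^-}\calE(k^\sigma)=\frac{35\sqrt3}{324}\pi^3-\Theta+Z\Bigl(\frac\pi3\Bigr)-\pi\Cl\Bigl(\frac\pi3\Bigr)=\calE_* .
$$
We have $35\sqrt3\,\pi^3/324>5.80$ and $\Theta<3.29$. The series for $Z$ has nonnegative terms, so
$$
Z\Bigl(\frac\pi3\Bigr)>\frac12+\frac3{16}+\frac2{27}+\frac3{128}>0.78 .
$$
When its nonzero terms are grouped in pairs, the series for $\Cl(\pi/3)$ is alternating with decreasing terms. Hence
$$
\pi\Cl\Bigl(\frac\pi3\Bigr)<\frac{\pi\sqrt3}2\Bigl(1+\frac14-\frac1{16}-\frac1{25}+\frac1{49}+\frac1{64}\Bigr)<3.23 .
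$$
Thus $\calE_*>5.80-3.29+0.78-3.23=0.06$.

Fix $\sigma<1$ with $\calE(k^\sigma)>0$. For $0<r<1$, the function $a_r(w):=k^\sigma(rw)$ is a profile, with logarithm $L_r(w)=\sigma\Lambda(rw)$. We have $|1-rw|\ge|1-w|/2$ on $\D$, and the same holds with $\zeta w$ in place of $w$. By dominated convergence, $a_r-1$, $L_r$, and $a_r\overline{L_r}$ converge in $L^2(\D^*,m)$ as $r\to1$. Hence $\calE(a_r)\to\calE(k^\sigma)>0$, and Theorem~\ref{thm:profile} is proved. \qed

\section{Analysis of the unweighted case: Putting the pieces together}\label{Sec05}

For the upper bound we use the Schwarz lemma argument for nonlinear commutators, which is due to Rochberg and Weiss \cite{RW1983}.

\begin{prop}\label{prop:upper}
If $0<\delta\le1/4$, then $\|P\|_p-1\lesssim\delta^2$.
\end{prop}

\begin{proof}
All norms and pairings in this proof are taken over $(\D,dA)$. Let $g\in L^{p'}$ and $G:=Pg$, with $\|G\|_{p'}=1$. Put $f:=|G|^{p'-2}G$ and $h:=f-Pf$. Then
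$$
1=\langle f,G\rangle=\langle Pf,g\rangle\le\|Pf\|_p\|g\|_{p'} .
$$
Since $\|P\|_p=\|P\|_{p'}$, it suffices to show that $\|Pf\|_p-1\lesssim\delta^2$.

By H\"older's inequality and $p\ge2$, the second derivative of $t\mapsto\|f-th\|_p^2$ is at most $2(p-1)\|h\|_p^2$. The first derivative vanishes at $t=0$, because $|f|^{p-2}f=G$ and $\langle h,G\rangle=0$. Hence
\begin{equation}\label{eq:smooth}
\|Pf\|_p^2\le1+(p-1)\|h\|_p^2 .
\end{equation}
To estimate $h$, let $u:=|G|^{p'/2-1}G$, so that $\|u\|_2=1$, $u|u|^\delta=G$, and $u|u|^{-\delta}=f$. For a simple function $v$ with $\|v\|_2=1$, set
$$
\Xi(s):=\int_\D(I-P)\bigl(u|u|^{-s}\bigr)\,\overline v\,|v|^s\,dA,\qquad|s|<1/2 .
$$
This function is holomorphic. With $r:=2/(1-\Re s)\in(4/3,4)$, the functions $u|u|^{-s}$ and $\overline v|v|^s$ are unit vectors in $L^r$ and $L^{r'}$. So $|\Xi|\le1+\|P\|_4$ by interpolation. As $\Xi(-\delta)=0$, Cauchy's estimates give $|\Xi(\delta)|\lesssim\delta$. Taking the supremum over $v$, we find that $\|h\|_p\lesssim\delta$. Now apply \eqref{eq:smooth}.
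\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By duality, we may assume that $p>2$. By \eqref{eq:Cexpansion},
$$
\Gamma(2/p)\Gamma(2/p')=1+\frac\Theta2\,\delta^2+O(\delta^4).
$$
The lower bound follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:profile}. The upper bound follows from Proposition~\ref{prop:upper}.
\end{proof}

\section{Analysis of the weighted case: Failure for every $p\neq2$}\label{Sec06}

In this section we prove Theorem~\ref{thm:weighted}. By duality, we may assume that $1<p<2$. Put
$$
M:=\liminf_{\alpha\to-1}\|P_\alpha\|_p,\qquad C:=\csc(\pi/p).
$$

\subsection{Proof of Theorem~\ref{thm:weighted}: The limiting model}

For $0<\eps<1/2$, let $\nu$ be the probability measure that has mass $\eps$ at the origin and is $1-\eps$ times normalized arc length on $\T$. We consider functions of $(\xi,\eta)\in\T\times(\{0\}\cup\T)$, with the measure $d\xi\,d\nu(\eta)$. In the corresponding $L^p$ space, define the closed linear spans
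\begin{align*}
\mathcal A&:=\overline{\operatorname{span}}\,\bigl\{\xi^j\ (j\ge0);\ \ \xi^j\eta^l\ (j\in\Z,\ l\ge1)\bigr\},\\
\mathcal N&:=\overline{\operatorname{span}}\,\bigl\{\xi^j\ (j<0);\ \ \xi^j\overline\eta^{\,l}\ (j\in\Z,\ l\ge1);\ \ \xi^j(|\eta|^2-1+\eps)\ (j\in\Z)\bigr\}.
\end{align*}

\begin{lem}\label{lem:model}
For all $F\in\mathcal A$ and $V\in\mathcal N$, we have $\|F\|_p\le M\|F+V\|_p$.
\end{lem}

\begin{proof}
The moments of $dA_\alpha$ are
$$
\gamma_n:=\int_\D|z|^{2n}dA_\alpha=\prod_{i=1}^n\Bigl(1+\frac{1+\alpha}i\Bigr)^{-1},
$$
so $\log\gamma_n=-(1+\alpha)(\log(n+1)+O(1))$ uniformly for $-1<\alpha\le0$. Moreover,
\begin{equation}\label{eq:monomial}
P_\alpha(z^n\overline z^{\,j})=\frac{\gamma_n}{\gamma_{n-j}}z^{n-j}\quad\text{if }n\ge j,\qquad P_\alpha(z^n\overline z^{\,j})=0\quad\text{if }n<j .
\end{equation}
Choose $N:=\lceil(1-\eps)^{-1/(1+\alpha)}\rceil$. As $\alpha\to-1$, we have $N\to\infty$. Also $\gamma_j\to1$ for fixed $j\geq0$, and $\gamma_{j+lN}\to1-\eps$ for fixed $j\in\Z$ and $l\ge1$. Comparing moments, we see that the distribution of $(z,z^N)$ under $dA_\alpha$ converges weakly to $d\xi\,d\nu(\eta)$.

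By density, we may assume that $F$ and $V$ are finite combinations of the listed functions. Replace $\xi^j$ by $z^j$ if $j\ge0$ and by $\overline z^{\,|j|}$ if $j<0$, and replace $\eta$ by $z^N$. This gives functions $F_\alpha$ and $V_\alpha$ on $\D$. The norms of $F_\alpha$ and $F_\alpha+V_\alpha$ in $L^p(dA_\alpha)$ converge to $\|F\|_p$ and $\|F+V\|_p$.

It remains to check that $P_\alpha F_\alpha-F_\alpha\to0$ and $P_\alpha V_\alpha\to0$ uniformly. By \eqref{eq:monomial}, for large $N$ only two kinds of terms contribute. For $j\geq0$ and $l\geq1$, they are
\begin{align*}
P_\alpha(\overline z^{\,j}z^{lN})-\overline z^{\,j}z^{lN}&=\Bigl(\frac{\gamma_{lN}}{\gamma_{lN-j}}-|z|^{2j}\Bigr)z^{lN-j},\\
P_\alpha\bigl(z^j(|z|^{2N}-1+\eps)\bigr)&=\Bigl(\frac{\gamma_{j+N}}{\gamma_j}-1+\eps\Bigr)z^j .
\end{align*}
Both tend to zero uniformly on $\D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}: Construction of the test functions}

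We modify the classical near-extremals for the Riesz projection, which are built from conformal maps onto sectors; see \cite{HV2000}. Let
$$
\kappa(\eta):=\frac{1+\eta}{1-\eta},\qquad\lambda:=-\cos\frac\pi p\in(0,1),\qquad Tu:=u+\lambda\overline u .
$$
The mean value property of $\kappa^s$ gives $\int_\T|\kappa|^s=1/\cos(\pi s/2)$ for $0<s<1$. If $\arg u=\pm\tau\pi/(2p)$, then
\begin{equation}\label{eq:omega}
|u|^p-C^p|Tu|^p=\omega(\tau)|u|^p,\qquad\omega(\tau):=1-C^p\Bigl(1+\lambda^2+2\lambda\cos\frac{\tau\pi}p\Bigr)^{p/2}.
\end{equation}
Since $1-\lambda^2=C^{-2}$, we have $\omega(1)=0$ and $\omega'(1)=\pi\lambda C$. Hence
\begin{equation}\label{eq:omegalimit}
\lim_{\tau\to1}\frac{\omega(\tau)}{\cos(\pi\tau/2)}=-2\lambda C .
\end{equation}

\step{1} We first work in the variable $\eta$. For $0<\sigma<1$, put
$$
b:=\kappa^{\sigma/p},\qquad d:=\frac1C-1-\lambda,\qquad v(\eta):=d\Bigl(1-\frac{|\eta|^2}{1-\eps}\Bigr).
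$$
We claim that $\eps$ and $\sigma$ can be chosen so that
\begin{equation}\label{eq:Q}
Q:=\int\bigl(|b|^p-C^p|Tb+v|^p\bigr)\,d\nu>-2\lambda C .
\end{equation}
The integrand vanishes at $\eta=0$, by the choice of $d$. On $\T$ we have $v=-\eps d/(1-\eps)$. Since $1<p<2$, the inequality $|x+y|^p\le|x|^p+p|x|^{p-2}\Re(\overline xy)+K_p|y|^p$ holds for all $x,y\in\C$. Therefore, with $K$ depending only on $p$,
$$
Q\ge(1-\eps)\frac{\omega(\sigma)}{\cos(\pi\sigma/2)}+\eps\,p\,d\,C^p\int_\T|Tb|^{p-2}\Re(Tb)-K\eps^p .
$$
For $\sigma=1$ one has $Tb=C^{-1}|\kappa|^{1/p}e^{\pm i\pi/(2p')}$ on $\T$. By dominated convergence, the last integral tends to
$$
C^{1-p}\cos\frac\pi{2p'}\int_\T|\kappa|^{1/p'}=C^{1-p}
$$
as $\sigma\to1$. Thus, by \eqref{eq:omegalimit},
$$
\liminf_{\sigma\to1}Q\ge-2\lambda C+\eps\,C(2\lambda+pd)-K\eps^p .
$$
Put $x:=\pi/p-\pi/2\in(0,\pi/2)$. Then $\lambda=\sin x$, $1/C=\cos x$, and $2-p=2px/\pi$. By the strict convexity of the tangent,
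$$
2\lambda+pd=p\sin x\,\Bigl(\frac{2x}\pi-\tan\frac x2\Bigr)>0 .
$$
Choosing $\eps$ small and then $\sigma$ close to $1$ proves \eqref{eq:Q}.

\step{2} We now bring in the variable $\xi$. By \eqref{eq:omegalimit} and \eqref{eq:Q}, we can fix $1<\tau<2$ with
\begin{equation}\label{eq:tau}
Q-\frac{\omega(\tau)}{\cos(\pi\tau/2)}>0 .
\end{equation}
For $0<h<1$, let
$$
g(\xi):=\bigl(\kappa(\xi)^{-2}+h^2\bigr)^{-\tau/(2p)},\qquad E:=\{\xi\in\T:\ |\kappa(\xi)|>1/h\}.
$$
The function $\kappa^{-2}+h^2$ omits $(-\infty,0]$ in $\D$, and its only zeros on $\T$ are two simple zeros at the endpoints of $E$. So $g\in H^p$ and $0<g(0)<1$. On $E$ we have $g\ge h^{-\tau/p}$, while $\arg g=\pm\tau\pi/(2p)$ almost everywhere on $\T\setminus E$. Set
$$
M_0:=\int_E|g|^p,\qquad M_1:=\int_{\T\setminus E}|g|^p .
$$
Since $|E|\simeq h$, we have $M_0\to\infty$ as $h\to0$. The mean value property of $g^p$ gives $M_0+M_1\cos(\pi\tau/2)=g(0)^p$. Hence $M_1/M_0\to-1/\cos(\pi\tau/2)$.

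Define
$$
F(\xi,\eta):=g(\xi)+\mathbf 1_E(\xi)g(\xi)\bigl(b(\eta)-1\bigr),\qquad f(\xi,\eta):=TF(\xi,\eta)+\mathbf 1_E(\xi)g(\xi)v(\eta).
$$
Then $F\in\mathcal A$, and $f-\lambda g(0)-F=\lambda(\overline F-g(0))+\mathbf 1_Egv\in\mathcal N$. By Lemma~\ref{lem:model},
\begin{equation}\label{eq:Mbound}
\|F\|_p\le M(\|f\|_p+1).
\end{equation}
For $\xi\in E$ we have $F=gb$ and $f=g\,(Tb+v)$. For $\xi\notin E$ we have $F=g$ and $f=Tg$. It follows that $\|F\|_p^p/M_0$ and $\|f\|_p^p/M_0$ have finite positive limits as $h\to0$. By \eqref{eq:omega} and \eqref{eq:tau},
$$
\frac{\|F\|_p^p-C^p\|f\|_p^p}{M_0}=Q+\omega(\tau)\frac{M_1}{M_0}\longrightarrow Q-\frac{\omega(\tau)}{\cos(\pi\tau/2)}>0 .
$$
Letting $h\to0$ in \eqref{eq:Mbound}, we conclude that $M>C$. The last assertion of Theorem~\ref{thm:weighted} follows because $\calC_p(2+\alpha)\to C$ as $\alpha\to-1$. \qed

\section{Extension to higher dimensions: The Cauchy--Szeg\H{o} projection}\label{Sec07}

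We finish with the proof of Theorem~\ref{thm:szego}. Let $n\ge2$ and, without loss of generality, $p>2$. We first treat the projection $\calS=\calS_n$ on the unit sphere $\partial\B_n$, with normalized surface measure $\sigma_n$. We use three classical facts.
\begin{enumerate}
\item[$\bullet$] $\calS$ is bounded on $L^r(\sigma_n)$ for $1<r<\infty$ \cite{KV1971}.
\item[$\bullet$] If $u$ is continuous on $\partial\B_n$, the Hankel operator $g\mapsto(I-\calS)(ug)$ is compact from $H^2(\B_n)$ to $L^2(\sigma_n)$ \cite{Coburn1973}.
\item[$\bullet$] There is a bounded holomorphic function $\Upsilon$ on $\B_n$ with $\Upsilon(0)=0$ and $|\Upsilon|=1$ almost everywhere on $\partial\B_n$ \cite{Aleksandrov1982,Low1982}.
\end{enumerate}

\subsection{Reduction to an inequality on the circle}

\begin{lem}\label{lem:inner}
Let $\phi$ be holomorphic near $\overline\D$, with $\phi(0)=0$. For all $f,u\in L^p(\sigma_n)$,
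$$
\int_{\partial\B_n}\int_\T|\calS f(z)+u(z)\phi(\xi)|^p\,d\xi\,d\sigma_n(z)\le\|\calS\|_p^p\int_{\partial\B_n}\int_\T|f(z)+u(z)\phi(\xi)|^p\,d\xi\,d\sigma_n(z).
$$
\end{lem}

\begin{proof}
The powers $\Upsilon^j$, $j\in\Z$, are orthonormal and uniformly bounded. So $\int g\Upsilon^jd\sigma_n\to0$ as $|j|\to\infty$, for every $g\in L^1(\sigma_n)$. Approximating by trigonometric polynomials in $\xi$, we deduce that
\begin{equation}\label{eq:equi}
\lim_{j\to\infty}\int\Psi\bigl(z,\Upsilon^j(z)\bigr)\,d\sigma_n(z)=\iint\Psi(z,\xi)\,d\xi\,d\sigma_n(z),\qquad\Psi\in L^1(\sigma_n;C(\T)).
\end{equation}
The functions $\phi(\Upsilon^j)$ are uniformly bounded and tend to zero weakly in $H^2(\B_n)$. If $u$ is continuous, then $(I-\calS)(u\phi(\Upsilon^j))$ tends to zero in $L^2$ and is bounded in $L^{2p}$, so it tends to zero in $L^p$. By density, convergence in $L^p$ holds for every $u\in L^p$. Now apply $\calS$ to $f+u\phi(\Upsilon^j)$ and use \eqref{eq:equi}.
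\end{proof}

\begin{prop}\label{prop:criterion}
Put $\mu:=e^{-in\pi\delta/2}/\calC_p(n)$. Suppose that some $\phi$ as in Lemma~\ref{lem:inner} satisfies
\begin{equation}\label{eq:criterion}
\|1+\mu\phi\|_{L^p(\T)}>\|1+\phi\|_{L^p(\T)} .
\end{equation}
Then $\|\calS\|_p>\calC_p(n)$.
\end{prop}

\begin{proof}
We start from power functions of the kind used in \cite{Liu2015,LPZ2018}. For $n\delta/2<t<n/2$, let
$$
f_t(z):=(1-z_1)^{-n/2}(1-\overline{z_1})^t .
$$
The coordinate $z_1$ has distribution $dA_{n-2}$ under $\sigma_n$, and $\calS$ acts as $P_{n-2}$ on functions of $z_1$. By \eqref{eq:monomial} and Gauss's summation formula, the coefficient of $z_1^j$ in $\calS f_t$ is
$$
\frac{(n/2)_j}{j!}\,{}_2F_1\Bigl(\frac n2+j,-t;n+j;1\Bigr)=\frac{(n/2)_j}{j!}\,\frac{\Gamma(n+j)\Gamma(n/2+t)}{\Gamma(n/2)\Gamma(n+j+t)} .
$$
Euler's transformation then gives $\calS f_t=(1-z_1)^{t-n/2}K_t(z_1)$, where
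$$
K_t(w):=\frac{\Gamma(n)\Gamma(n/2+t)}{\Gamma(n/2)\Gamma(n+t)}\,{}_2F_1\Bigl(\frac n2+t,t;n+t;w\Bigr).
$$
The Taylor coefficients of $K_t$ are $O(j^{t-n/2-1})$, locally uniformly in $t$. So $K_t(w)$ is jointly continuous for $0<t<n/2$ and $w\in\overline\D$. By Gauss's formula, $K_{n\delta/2}(1)=\calC_p(n)$.

Write $1-z_1=re^{i\theta}$. Then $\calS f_t=K_te^{2it\theta}f_t$. In the variables $(r,\theta)$, the measure $|f_t|^pd\sigma_n$ is a constant multiple of
$$
r^{\eta-1}(2\cos\theta-r)^{n-2}\,dr\,d\theta,\qquad0<r<2\cos\theta,\qquad\eta:=p\,(t-n\delta/2)>0 .
$$
After normalization, it converges weakly as $t\downarrow n\delta/2$ to the probability measure $\rho$ on $\{r=0\}$ whose density is proportional to $\cos^{n-2}\theta$.

Let $J\subset(-\pi/2,\pi/2)$ be an interval. We apply Lemma~\ref{lem:inner} with $f=f_t$ and $u=f_t\mathbf 1_J(\theta)$, and let $t\downarrow n\delta/2$. The result is
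$$
\frac{\|\calS\|_p^p}{\calC_p(n)^p}\ge\frac{1-\rho(J)+\int_J\bigl\|1+e^{-in\delta\theta}\calC_p(n)^{-1}\phi\bigr\|_{L^p(\T)}^p\,d\rho(\theta)}{1-\rho(J)+\rho(J)\,\|1+\phi\|_{L^p(\T)}^p}.
$$
By \eqref{eq:criterion}, the right-hand side exceeds $1$ when $J$ is a short interval ending at $\pi/2$.
\end{proof}

\begin{rem}\label{rem:siegel}
Proposition~\ref{prop:criterion} also holds for the Siegel upper half-space. The Cayley transform identifies its Cauchy--Szeg\H{o} projection on $L^p$ with $\calS$ acting on $L^p(|1+z_1|^{n(p-2)}d\sigma_n)$. Since $p>2$, this weight is bounded, so Lemma~\ref{lem:inner} holds for the weighted norm with the same proof. The weight is continuous and positive at $z_1=1$, so the limiting measure $\rho$ is unchanged.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:szego}}

By Proposition~\ref{prop:criterion} and Remark~\ref{rem:siegel}, it suffices to verify \eqref{eq:criterion}. For $b\in\C\setminus\{0\}$ and $0<r<1$, take
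$$
\phi(\xi)=\phi_{b,r}(\xi):=\frac{b(1-r^2)}{r}\,\frac\xi{1-r\xi}=b+\frac br\,\frac{\xi-r}{1-r\xi}.
$$
Then $\phi(r)=b$. In $L^2(\T)$ we have
\begin{equation}\label{eq:kernel}
\|\phi\|_2^2=\frac{1-r^2}{r^2}\,|b|^2,\qquad\langle g,\phi\rangle=\|\phi\|_2^2\,\frac{g(r)}b\quad\text{for }g\in H^2\text{ with }g(0)=0 .
\end{equation}

\step{1} Suppose that $p$ is close to $2$. If $\Re b>-1/2$ and $r$ is close to $1$, then $|1+b|>|b|/r$, so $1+\phi$ has no zeros in $\overline\D$. Hence $G(p,\mu):=\int_\T|1+\mu\phi|^p$ is smooth near $(p,\mu)=(2,1)$. Moreover,
$$
G(2,\mu)=1+|\mu|^2\|\phi\|_2^2,\qquad\partial_pG(2,\mu)=\frac12\int_\T|1+\mu\phi|^2\log|1+\mu\phi|^2 .
$$
The derivative of $|1+e^{-is}\phi|^2$ at $s=0$ is $2\Im\phi$, which has mean zero. So by \eqref{eq:kernel},
$$
\frac d{ds}\Big|_{s=0}\partial_pG(2,e^{-is})=\int_\T\Im\phi\,\log|1+\phi|^2=\Im\langle\phi,\log(1+\phi)\rangle=X(b)\|\phi\|_2^2,
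$$
where $X(b):=-\Im\bigl(\log(1+b)/b\bigr)$. Now $p-2=2\delta+O(\delta^2)$. By \eqref{eq:Cexpansion}, the number $\mu$ in Proposition~\ref{prop:criterion} satisfies $\mu=1-in\pi\delta/2+O(\delta^2)$ and $|\mu|^2=1-\Theta_n\delta^2+O(\delta^4)$. Therefore,
$$
G(p,\mu)-G(p,1)=\bigl(n\pi X(b)-\Theta_n\bigr)\|\phi\|_2^2\,\delta^2+O(\delta^3).
$$
We have $\Theta_n\le n\pi^2/6$ for all $n\geq2$. Indeed, equality holds for $n=2$. For $n\ge3$, the bound $\sum_{j\geq0}(j+x)^{-2}<(x-1/2)^{-1}$ gives $\Theta_n/n<n/(n-1)\le3/2$. On the other hand,
$$
X\Bigl(-\frac12+i\Bigr)=\frac25\Bigl(\arctan2+\log\frac54\Bigr)>0.53>\frac\pi6 .
$$
Taking $b$ slightly to the right of $-1/2+i$, we obtain \eqref{eq:criterion} for all small $\delta>0$.

\step{2} Suppose that $n=2$ and $p=4$, so that $\mu=-2i/\pi$. By \eqref{eq:kernel}, $\langle\phi^2,\phi\rangle=b\|\phi\|_2^2$. Summing the power series gives $\|\phi^2\|_2^2=(1+r^{-2})|b|^2\|\phi\|_2^2$. Since $\|1+\phi\|_4^4=1+\|2\phi+\phi^2\|_2^2$, we get
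$$
\lim_{r\to1}\frac{\|1+\phi_{b,r}\|_4^4-1}{1-r^2}=2|b|^2\bigl(1+|1+b|^2\bigr).
$$
As $\mu\phi_{b,r}=\phi_{\mu b,r}$, it is enough to find $b\neq0$ with $|\mu|^2(1+|1+\mu b|^2)>1+|1+b|^2$. For $b=-1+i/2$, we have $\mu b=(1+2i)/\pi$, and
$$
|\mu|^2\bigl(1+|1+\mu b|^2\bigr)=\frac4{\pi^2}\Bigl(2+\frac2\pi+\frac5{\pi^2}\Bigr)>1.27>\frac54=1+|1+b|^2 .
$$
This completes the proof of Theorem~\ref{thm:szego}. \qed

\end{document}
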